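\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ox}{\mathscr{O}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Quot}{\mathrm{Quot}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}
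\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Frobenius Stratification in Rank $3$]{Frobenius Stratification of Moduli Spaces of Rank $3$ Vector Bundles in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective curve of genus $g\geq2$ in characteristic $p\geq3$, and let $d$ be any integer. We determine which Frobenius strata of the moduli space $\M^s_X(3,d)$ are non-empty, and we compute the dimension of each of them. For $p=3$ we also determine all irreducible components and the closure of every stratum. In that case the strata are all irreducible if and only if $g=2$ and $3\nmid d$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth projective curve $X$ over $k$ of genus $g\geq2$, with Frobenius morphism $F_X$. Write $\M^s_X(r,d)$ for the moduli space of stable bundles of rank $r$ and degree $d$. To a convex polygon $\Ps$ with integral vertices joining $(0,0)$ to $(r,pd)$ one attaches the sets
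\begin{align*}
S_X(r,d,\Ps)&=\{[E]\in\M^s_X(r,d)\mid\mathrm{HNP}(F_X^*E)=\Ps\},\\
S_X(r,d,\Ps^+)&=\{[E]\in\M^s_X(r,d)\mid\mathrm{HNP}(F_X^*E)\succcurlyeq\Ps\},
\end{align*}
where $\mathrm{HNP}$ is the Harder-Narasimhan polygon and $\succcurlyeq$ means ``lies on or above''. The locally closed sets $S_X(r,d,\Ps)$ are the \emph{Frobenius strata}.

Joshi-Ramanan-Xia-Yu \cite{JRXY} describe all strata for $(p,r)=(2,2)$. Li treats $(p,g,r)=(3,2,3)$, for $d=0$ in \cite{LiI} and for all $d$ in \cite{LiII}, and finds four non-open strata, of dimensions $5,5,4,2$. For $d=0$ and $p>r(r-1)(r-2)(g-1)$, Joshi and Pauly identify the highest stratum with the set of dormant opers \cite{JP15}, and compute the dimension of those components of the related Quot schemes which contain a dormant oper \cite{JP20}. In \cite{JP20} they pose the problem of describing all strata and ask which polygons occur. They also announce there a companion paper on small rank, genus and characteristic, which we have not seen.

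We consider rank $3$, with no restriction on the curve, the genus or the degree. Denote by $\Ps(a,b,c)$ the polygon with slopes $a\geq b\geq c$ on the intervals $[0,1]$, $[1,2]$, $[2,3]$, so that $a+b+c=pd$. We put
$$\delta=a-c,$$
and we call the polygon \emph{admissible} if $a-b\leq2g-2$ and $b-c\leq2g-2$.

\begin{Theorem}[Theorem \ref{Thm:Dim}]\label{Intro:Dim}
Let $p\geq3$ and $\Ps=\Ps(a,b,c)$. Then $S_X(3,d,\Ps)$ is non-empty if and only if $\Ps$ is admissible. In that case
$$\dim S_X(3,d,\Ps)=\begin{cases}
9g-8&\text{if }a=b=c,\\
7g-6-2\delta&\text{if }a=b>c\text{ or }a>b=c,\\
\max\{6g-5-2\delta,\ 5g-4-\delta\}&\text{if }a>b>c.
\end{cases}$$
The stratum is equidimensional, except possibly when $a>b>c$ and $g\leq\delta\leq2g-2$.
\end{Theorem}

In characteristic $3$ we obtain the components and closures as well. For $0<n<2g-2$ put
$$\kappa(n)=\begin{cases}1+\lfloor\frac12\min\{n,2g-2-n\}\rfloor&\text{if $X$ is hyperelliptic},\\ 1&\text{otherwise}.\end{cases}$$
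For integers $a>d>c$ put, with congruences taken modulo $3$,
\begin{equation}\label{Eq:nu}
\nu(a,c)=\begin{cases}
1&\text{if }\delta\leq2g-4,\\
\kappa(d-c)&\text{if }\delta=2g-3,\ a\equiv g-1,\\
\kappa(a-d)+\kappa(d-c)&\text{if }\delta=2g-3,\ a\equiv g,\\
\kappa(a-d)&\text{if }\delta=2g-3,\ a\equiv g+1,\\
\kappa(a-d)&\text{if }\delta=2g-2,\ a\equiv g-1,\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\begin{Theorem}[Theorem \ref{Thm:Three}]\label{Intro:Three}
Let $p=3$ and let $\Ps=\Ps(a,b,c)$ be admissible.
\begin{itemize}
\item[$(1)$] If two of the slopes coincide, or if $\delta<g-1$, then $S_X(3,d,\Ps)$ is irreducible.
\item[$(2)$] If $a>b>c$ and $\delta\geq g-1$, then $S_X(3,d,\Ps)$ has exactly $\tau+\nu(a,c)$ irreducible components, where
$$\tau=1+\Big\lfloor\frac{2g-2-\max\{a-b,b-c\}}{3}\Big\rfloor.$$
Of these, $\tau$ have dimension $5g-4-\delta$. The other $\nu(a,c)$ have dimension $6g-5-2\delta$ if $\delta<2g-2$, and dimension $2g$ if $\delta=2g-2$.
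\item[$(3)$] The closure of $S_X(3,d,\Ps)$ consists of the $[E]$ such that $F_X^*E$ has a filtration by subsheaves whose ranks and degrees are the vertices of $\Ps$.
\item[$(4)$] This closure equals $S_X(3,d,\Ps^+)$ if and only if every vertex $(i,e)$ of $\Ps$ with $0<i<3$ satisfies $3(e-id)\geq2g-2$.
\end{itemize}
\end{Theorem}

For $g=2$ this recovers the dimensions and closure relations of \cite{LiI,LiII}. It also corrects one assertion of the main theorems of those papers: when $3\mid d$, the stratum of $\Ps(d+1,d,d-1)$ is not irreducible, but has two components of dimension $4$ (Remark \ref{Rem:Li}). We do not classify the components for $p\geq5$, and we do not treat $p=2$. The formula of Theorem \ref{Intro:Dim} does not involve $p$. This feature is lost in rank $5$, even for $p\geq5$ (Proposition \ref{Prop:Five}).

Following \cite{JRXY,JP15,LiI}, we map $E$ to the Frobenius direct image of a quotient line bundle of $F_X^*E$. We then separate the flags on $F_X^*E$ which are Griffiths transversal from those which are not. Over $\mathbb C$, a similar case distinction appears in the work of Gothen and Z\'u\~niga-Rojas \cite{GZ} on Higgs bundles and of Hu and Huang \cite{HH} on flat bundles. Most of our work concerns the non-transversal flags.

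In section 2, we introduce the varieties of flags. In section 3, we stratify Quot schemes by orders of vanishing. In section 4, we construct the bundles with transversal flags. Non-transversal flags are bounded in section 5, and are described for $p=3$ in section 6 by means of meromorphic connections on line bundles. In section 7, we prove the main theorems.

\section{Frobenius Harder-Narasimhan Polygons and Flags}

From now on $p\geq3$, $h=g-1$ and $K=\Omega^1_X$. We omit the sign $\otimes$ between line bundles. To keep all constructions $k$-linear we use the relative Frobenius $F:X\to X_1$, and we transport bundles along the isomorphism of schemes $X_1\cong X$. Thus $E$ denotes a bundle of rank $3$ and degree $d$ on $X_1$, unless otherwise stated. We write $\M=\M^s_X(3,d)$ and $S(\Ps)=S_X(3,d,\Ps)$. The variety $\M$ is smooth and irreducible of dimension $9h+1$.

Parameter spaces carry their reduced structure and are described by their closed points. Those lying over $\M$ are built from universal families, which exist \'etale locally. We use two standard facts.
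\begin{itemize}
\item[(Q1)] Consider families over an irreducible base $B$. Every component of a relative Quot scheme through a point $G\subset W$ has dimension at least $\dim B+\chi(G^\vee\otimes W/G)$. For sections of a smooth fibration over a curve, the bound is $\dim B$ plus the Euler characteristic of the normal bundle (cf. \cite[I.2, II.1]{Kollar}). For non-zero sections of a bundle $V$ up to scalars, it is $\dim B+\chi(V)-1$.
\item[(Q2)] In a bundle of rank $s$ on a curve, the subsheaves of colength $n$ whose quotient is supported on a given finite set form a variety of dimension at most $(s-1)n$.
\end{itemize}

\begin{Lemma}[N. I. Shepherd-Barron \cite{SB}]\label{Lem:SB}
If $E$ is semistable, then consecutive Harder-Narasimhan slopes of $F^*E$ differ by at most $2g-2$. In particular $S(\Ps)$ is empty unless $\Ps$ is admissible.
\end{Lemma}

\begin{Lemma}[A. Hirschowitz, see {\cite[Theorem 2.3.1]{JP15}}]\label{Lem:Hir}
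Let $W$ be a bundle of rank $n$ on $X_1$ and let $0<s\leq n$. If the integer $e$ satisfies $s\deg W-ne\geq s(n-s)h$, then $W$ has a subsheaf of rank $s$ and degree $e$.
\end{Lemma}

Let $M,L$ be line bundles on $X$. We have $\deg F_*L=\deg L+(p-1)h$. Put $F_!M=(F_*M^{-1})^\vee$. Homomorphisms $\iota:M\to F^*E$ and $\lambda:F^*E\to L$ correspond by adjunction to homomorphisms
$$\iota^\flat:F_!M\to E,\qquad\lambda^\flat:E\to F_*L.$$
Let $\nabla$ be the canonical connection on $F^*E$. In local computations we choose a parameter $t$, trivialize $M$ and $L$, and write $v=\iota(1)$ and $\partial=\nabla_{d/dt}$. By Cartier descent, $\rk\iota^\flat$ is the generic rank of the span of $v,\partial v,\partial^2v,\dots$, and $\rk\lambda^\flat$ is that of the span of $\lambda,\partial\lambda,\partial^2\lambda,\dots$.

\begin{Lemma}\label{Lem:Stable}
If $\deg M>pd/3>\deg L$ and $\rk\iota^\flat=\rk\lambda^\flat=3$, then $E$ is stable.
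\end{Lemma}
\begin{proof}
A line subbundle $N\subset E$ gives a non-zero map $F^*N\to L$, so $\deg N<d/3$. A line quotient $N$ of $E$ gives a non-zero map $M\to F^*N$, so $\deg N>d/3$.
\end{proof}

\begin{Definition}
Let $a>pd/3>c$ be integers and put $b=pd-a-c$. We do not assume $a\geq b\geq c$. A \emph{flag of type $(a,c)$} consists of a stable bundle $E$, a line subbundle $\iota:M\to F^*E$ of degree $a$ and a line quotient $\lambda:F^*E\to L$ of degree $c$, such that $\lambda\iota=0$. These flags form a variety $\Fl(a,c)$ over $\M$. The map
$$\sigma=(\lambda\otimes1)\circ\nabla\circ\iota:M\to LK$$
is $\Ox_X$-linear. The flag is \emph{transversal} if $\sigma=0$. We denote by $T(a,c)$ the closed subset of transversal flags and by $U(a,c)$ its complement.
\end{Definition}

For a type $(a,c)$ we always write
$$\delta=a-c,\quad m=2h-\delta,\quad m_1=2h-(a-b),\quad m_2=2h-(b-c).$$
The two numbers in the last line of Theorem \ref{Intro:Dim} are then
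$$6g-5-2\delta=g+h+2m,\qquad5g-4-\delta=g+2h+m=g+m_1+m_2.$$
The duality $E\mapsto E^\vee$ replaces $(d,a,c)$ by $(-d,-c,-a)$. It preserves transversality, and it exchanges $\iota$ with $\lambda$ and $m_1$ with $m_2$.

\begin{Lemma}\label{Lem:Flag}
Every component of $\Fl(a,c)$ has dimension at least $g+h+2m$. If $a>b>c$, then $\Fl(a,c)$ maps homeomorphically onto $S(\Ps(a,b,c))$.
\end{Lemma}
\begin{proof}
A flag is a section of the flag bundle of $F^*E$, with normal bundle of rank $3$ and degree $-2\delta$. So (Q1) gives the bound $9h+1-3h-2\delta$. If $a>b>c$, a flag is the Harder-Narasimhan filtration of $F^*E$. It is then the only filtration by subsheaves with these ranks and degrees. Hence the map is bijective and proper.
\end{proof}

\section{Stratification of Quot Schemes by Exponents}

Let $G\subset F_*L$ be a subsheaf of rank $s\leq p$, and let $x\in X$. Consider the orders of vanishing at $x$ of the non-zero elements of $G_{F(x)}\subset L_x$. Elements whose orders are distinct modulo $p$ are linearly independent over $\Ox_{X_1}$. If we choose an element of least order in each residue class which occurs, these elements generate the completion of $G_{F(x)}$. Hence the set of orders is $\bigcup_{i=1}^s(e_i+p\mathbb Z_{\geq0})$, where
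$$0\leq e_1<\dots<e_s$$
are distinct modulo $p$. We call $e_i=e_i(x)$ the \emph{exponents} of $G$ at $x$; compare the order sequences of \cite{SV}. Put
$$\Delta_i(G)=\sum_x(e_i(x)-i+1)\,x,\qquad\ell_x=\sum_{i<j}\Big\lfloor\frac{e_j(x)-e_i(x)}{p}\Big\rfloor.$$
Let $\lambda:F^*G\to L$ be the adjoint of the inclusion, and let $V_i\subset F^*G$ be the common kernel of $\lambda,\dots,\partial^{i-1}\lambda$. This is the filtration induced by the canonical filtration of $F^*F_*L$.

\begin{Lemma}\label{Lem:Wronski}
The $\Delta_i(G)$ are divisors with $0\leq\Delta_1\leq\dots\leq\Delta_s$. We have $V_s=0$ and $V_{i-1}/V_i\cong LK^{i-1}(-\Delta_i)$. The Wronskian $\det F^*G\to L^sK^{s(s-1)/2}$ has divisor $W(G)=\sum_i\Delta_i$, and so
\begin{equation}\label{Eq:w}
0\leq\deg W(G)=s\deg L+s(s-1)h-p\deg G=\chi(G^\vee\otimes F_*L/G).
\end{equation}
\end{Lemma}
\begin{proof}
Take a basis $f_1,\dots,f_s$ of $G_{F(x)}$ with orders $e_1,\dots,e_s$. The map $(\lambda,\dots,\partial^{i-1}\lambda)$ has matrix $(\partial^qf_j)$ with $0\leq q<i$. Its minor on a set $J$ of $i$ columns has order exactly $\sum_{j\in J}e_j-\binom i2$, because the Vandermonde determinant of the $e_j$ is non-zero in $k$. So the image of this map has colength $\sum_{j\leq i}(e_j-j+1)$ at $x$. All assertions follow, using Riemann-Roch for the last equality.
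\end{proof}

Applying \eqref{Eq:w} to $I^\vee\subset F_*M^{-1}$, we see that a quotient bundle $I$ of $F_!M$ of rank $s$ satisfies
\begin{equation}\label{Eq:dual}
p\deg I\geq s\deg M-s(s-1)h.
\end{equation}
The first step of the next proof is an analogue of the finiteness of the classical Wronski map \cite{EH}. For $W(G)=0$ it amounts to the finiteness theorem for dormant opers in \cite{JP15}.

\begin{Proposition}\label{Prop:Cells}
Fix $L$ and $s$, and prescribe exponents at every point of $X$, equal to $(0,\dots,s-1)$ at almost all points. The subsheaves $G\subset F_*L$ with these exponents form a family of dimension at most $\sum_x\ell_x$. If $s=p$, the family is irreducible and has exactly this dimension.
\end{Proposition}
\begin{proof}
The exponents determine $\deg G$ and $W=W(G)$. The subsheaves of rank $s$ with Wronskian divisor $W$ form a closed subset $Q_W$ of a Quot scheme. Let $y\notin W$ and $G\in Q_W$. The fibre of $G$ at $F(y)$ is a complement to $L(-sy)/L(-py)$ in $L/L(-py)$. Such complements form an affine space and $Q_W$ is projective, so this fibre is constant on each connected component of $Q_W$. As this holds for all $y\notin W$, only finitely many saturations $\overline G\subset F_*L$ occur. For $s=p$ the only one is $F_*L$.

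Fix $\overline G$. We have $G=\overline G$ away from $F(W)$. At $x\in W$ the exponents of $\overline G$ are the residues of the $e_i$ in $\{0,\dots,p-1\}$. For each order $n$ of $\overline G$ choose an element $u_n$ of order $n$, with $u_{n+p}=t^pu_n$. The completion of $G$ at $F(x)$ has a unique basis of the form
$$u_{e_i}+\sum_nc_{in}u_n\qquad(1\leq i\leq s,\ c_{in}\in k),$$
where $n$ runs over the integers $>e_i$ which are orders of $\overline G$ but not of $G$. Conversely, every choice of the $c_{in}$ gives a submodule with the prescribed exponents. These integers $n$ are the $e_j-qp>e_i$ with $q\geq1$, so there are $\ell_x$ coefficients in all.
\end{proof}

\begin{Corollary}\label{Cor:Count}
Let $s\in\{2,3\}$. The pairs $(L,G)$ with $\rk G=s$, with given $\deg L$ and with $\deg\Delta_s(G)=n$ form a family of dimension at most $g+n$. If $s=3$ and $n_x=e_3(x)-2$, then
\begin{equation}\label{Eq:ell}
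\ell_x\leq2n_x/p.
\end{equation}
\end{Corollary}
\begin{proof}
Let $s=3$. The residues of $e_2-e_1$, $e_3-e_2$, $e_3-e_1$ in $\{1,\dots,p-1\}$ are not all equal to $1$, so their sum is at least $4$. Hence $p\ell_x\leq2(e_3-e_1)-4\leq2n_x$. If $s=2$ and $n_x=e_2-1$, then $\ell_x\leq(n_x+1)/3$. In both cases $1+\ell_x\leq n_x$ for $x\in\Delta_s$. Now let $L$ and the points of $\Delta_s$ vary in Proposition \ref{Prop:Cells}.
\end{proof}

\section{Construction of Stable Bundles with Transversal Flags}

Let $\Quot(c)$ be the projective variety of pairs $(L,E)$, where $\deg L=c$ and $E\subset F_*L$ has rank $3$ and degree $d$. By \eqref{Eq:w} the Wronskian divisors have degree
$$w=3c+6h-pd=m_1+2m_2.$$
Let $\Quot^\sharp(c)$ be the open subset where $F^*E\to L$ is surjective, that is, where $\Delta_1=0$.

Consider a transversal flag of type $(a,c)$. Both $M$ and $\ker\lambda$ have slope $>pd/3$, so by stability neither is preserved by $\nabla$. Hence $\lambda,\partial\lambda,\partial^2\lambda$ are generically independent. Thus $(L,E)\in\Quot^\sharp(c)$, and the flag is $V_2\subset V_1$. Conversely, let $(L,E)\in\Quot^\sharp(c)$ and $M=V_2$. The matrix $((\partial^i\lambda)(\partial^jv))_{0\leq i,j\leq2}$ is anti-triangular with non-zero anti-diagonal, so $\rk\iota^\flat=3$. By Lemmas \ref{Lem:Stable} and \ref{Lem:Wronski} we obtain
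\begin{equation}\label{Eq:T}
T(a,c)=\{(L,E)\in\Quot^\sharp(c)\mid\deg\Delta_2=m_2\},
\end{equation}
and $\deg\Delta_3=m_1+m_2$ on this set.

\begin{Proposition}\label{Prop:T}
The variety $T(a,c)$ is non-empty if and only if $m_1,m_2\geq0$. In that case:
\begin{itemize}
\item[$(1)$] it has pure dimension $g+m_1+m_2$;
\item[$(2)$] the closure of its image in $\M$ contains the image of $T(a',c')$ for all $a'\geq a$ and $c'\leq c$.
\end{itemize}
\end{Proposition}
\begin{proof}
The condition is necessary since $0\leq\Delta_2\leq\Delta_3$. Assume that it holds. Corollary \ref{Cor:Count} gives $\dim T(a,c)\leq g+m_1+m_2$.

\emph{Step 1.} On $\Quot^\sharp(c)$ the map $\partial\lambda:V_1\to LK$ has zero divisor $\Delta_2$, and $\rk V_1=2$. Thus the locus
$$Y=\{(L,E,D)\mid D\leq\Delta_2\}\subset\Quot^\sharp(c)\times\Sym^{m_2}X$$
is locally defined by $2m_2$ equations. By (Q1) its components have dimension at least $g+w-m_2=g+m_1+m_2$. The projection $Y\to\Quot^\sharp(c)$ is finite with image $\bigcup_{i\geq0}T(a+i,c)$, and $\dim T(a+i,c)\leq g+m_1+m_2-i$. So $T(a,c)$ is dense in this image. This proves (1), and it proves (2) for $(a+1,c)$. By duality, (2) holds for $(a,c-1)$.

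\emph{Step 2.} Suppose that $(m_1,m_2)=(1,1)$, so $w=3$. Let $Y'$ be the variety of tuples $(L,z,\Lambda,E)$, where $(L,E)\in\Quot(c)$, $z\in X$, and $\Lambda$ is a line in $L/L(-2z)$ which contains the image of $E$. This is a relative Quot scheme of subsheaves of colength one in $F_*L$, over a base of dimension $g+2$, and the Euler characteristic in (Q1) is $w-3=0$. So its components have dimension at least $g+2$.

The locus where $\Lambda=L(-z)/L(-2z)$ is $T(a+1,c-1)\times X$. It has dimension at most $g+1$, so its complement is dense. On the complement, $1$ is not an order of $E$ at $z$. Hence $z\leq\Delta_2\leq\Delta_3$, and $z\in\Delta_1$ would imply $2z\leq\Delta_1$. As $w=3$, this forces $\Delta_1=0$ and $\Delta_2=z$. Thus the complement maps to $T(a,c)$, and (2) holds for $(a+1,c-1)$.

\emph{Step 3.} The passages to $(a+1,c)$, $(a,c-1)$ and $(a+1,c-1)$ change $(m_1,m_2)$ by $(-2,1)$, $(1,-2)$ and $(-1,-1)$ respectively. Steps 1 and 2 did not assume that $T(a,c)$ is non-empty. So, by induction on $m_1+m_2$ and duality, it suffices to prove non-emptiness for $(m_1,m_2)=(0,0)$ and $(1,0)$. Then $w\in\{0,1\}$, and $\Quot(c)\neq\emptyset$ by Lemma \ref{Lem:Hir}. Each of its points has $\Delta_1=\Delta_2=0$, so it lies in $T(a,c)$.

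Finally, let $i=a'-a$ and $j=c-c'$, with $i+j>0$ and $T(a',c')\neq\emptyset$. Then $m_1\geq2i-j$ and $m_2\geq2j-i$. Therefore one of the following holds: $i>0$ and $m_1\geq2$; or $j>0$ and $m_2\geq2$; or $i=j=m_1=m_2=1$. Now (2) follows from Steps 1 and 2 by induction on $i+j$.
\end{proof}

\begin{Proposition}\label{Prop:TThree}
If $p=3$ and $m_1,m_2\geq0$, then $T(a,c)$ has exactly $1+\lfloor\min\{m_1,m_2\}/3\rfloor$ irreducible components.
\end{Proposition}
\begin{proof}
Divide \eqref{Eq:T} into pieces according to the list of exponents at the points of $\Delta_3$. By Proposition \ref{Prop:Cells}, each piece maps onto the irreducible variety of choices of $L$ and of these points, with irreducible fibres of dimension $\sum\ell_x$. So it has dimension $g+\sum(1+\ell_x)$, and it has only one component of that dimension. Since $T(a,c)$ has pure dimension $g+\sum n_x$, its components correspond to the lists with $1+\ell_x=n_x$ at every point.

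By \eqref{Eq:ell} this equality implies $n_x\leq3$. The possible exponents are then $(0,2,4)$, $(0,1,5)$ and $(0,4,5)$, and the equality holds for all three. They contribute $(1,1)$, $(3,0)$ and $(0,3)$ to $(m_1,m_2)$. A list is thus determined by the number $q$ of points of the first kind, subject to $0\leq q\leq\min\{m_1,m_2\}$ and $q\equiv m_1\equiv m_2\pmod3$. As $m_1-m_2=3(b-d)$, the count follows.
\end{proof}

\section{Dimension Estimates for Non-transversal Flags}

On $U(a,c)$ the divisor of $\sigma$ has degree $m$, so we assume $m\geq0$. The pairing between $(\lambda,\partial\lambda)$ and $(v,\partial v)$ has determinant $\sigma^2$. Hence $\iota^\flat$, $\lambda^\flat$ and
$$\Phi=\lambda^\flat\iota^\flat:F_!M\to F_*L$$
all have rank at least $2$. For $i,j\in\{2,3\}$ let $U^{i,j}\subset U(a,c)$ be the locus where $\rk\iota^\flat=i$ and $\rk\lambda^\flat=j$. Put
$$\theta=\max\{2h,h+m\},\quad\text{so that}\quad g+m+\theta=\max\{5g-4-\delta,\ 6g-5-2\delta\}.$$

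\begin{Lemma}\label{Lem:22}
We have $\dim U^{2,2}<g+h+2m$.
\end{Lemma}
\begin{proof}
Let $G$ and $N$ be the image and the kernel of $\lambda^\flat$, and let $I$ be the image of $\iota^\flat$. Since $\rk\Phi=2$, the map $I\to G$ is injective. Let $l$ be its colength. By \eqref{Eq:w} and \eqref{Eq:dual} we have $pl\leq(2c+2h)-(2a-2h)=2m$.

The map $M\to F^*G$ factors through $V_1=LK(-\Delta_2(G))$, and it vanishes on a divisor $B$ with $\deg B+\deg\Delta_2(G)=m$. By Corollary \ref{Cor:Count} the triples $(L,G,B)$ depend on at most $g+m$ parameters. Such a triple determines $I\subset G$. The flag is then determined by $N$ and by the class, up to scalars, of the extension
$$0\to N\to E/I\to G/I\to0.$$
This class lies in a vector space of dimension $l$. It is non-zero, for otherwise $N$ would be a direct summand of $E$. Thus $1\leq l\leq2m/3$, whence $l<m$, and
\[\dim U^{2,2}\leq(g+m)+g+(l-1)<g+h+2m.\qedhere\]
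\end{proof}

In the next proof we use the positivity of the top Chern class, which is valid in every characteristic \cite[Theorem 12.1]{Fulton}: if an ample vector bundle $\Hc$ on a projective variety $Z$ has a nowhere vanishing section, then $\dim Z<\rk\Hc$. We also use that direct sums and quotients of ample bundles are ample \cite{Hartshorne}.

\begin{Lemma}\label{Lem:23}
The dimensions of $U^{2,3}$ and $U^{3,2}$ are at most $g+m+\theta$. If $p=3$, they are less than $g+h+2m$.
\end{Lemma}
\begin{proof}
By duality we need only consider $U^{2,3}$. Regard $E$ as a subsheaf of $F_*L$, and let $G$ be the saturation in $E$ of the image of $\iota^\flat$. Then $M=\ker(F^*G\to L)$, so $\deg\Delta_2(G)=m$. By Corollary \ref{Cor:Count} the pairs $(L,G)$ depend on at most $g+m$ parameters. By \eqref{Eq:dual} and stability,
\begin{equation}\label{Eq:G}
2a-2h\leq p\deg G<2pd/3.
\end{equation}

Fix $(L,G)$. Let $\overline G$ be the saturation of $G$ in $F_*L$, and put
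$$l=\length(\overline G/G),\qquad R=F_*L/\overline G,\qquad n=d-\deg G.$$
Let $Z$ be the projective variety of subsheaves $N\subset R$ of rank $1$ and degree $n$. The flag is determined by the line bundle $E/G\subset F_*L/G$. This is a lift of a point of $Z$, and the lifts of a given point form an affine space of dimension $l$. So it remains to bound $\dim Z+l$.

If $p=3$, then $R$ is a line bundle and $\dim Z+l=\deg F_*L-d=m+a-d$. By \eqref{Eq:G} we have $a-d<h$, as required.

Let $p\geq5$. We claim that there is a bundle $G'\supset\overline G$ of rank $2$ such that
\begin{equation}\label{Eq:Gprime}
\length(G'/\overline G)>2(n-c/p)-2
\end{equation}
and such that the push-out $W'=F_*L+G'$ contains no line bundle of degree $n$. By \eqref{Eq:G} we have $pn>c$. Let $j\geq0$ be the largest integer with $p(n-j)>c$, and let $C$ be an effective divisor of degree $j$ on $X_1$. Line subsheaves of $F_*L$ have degree at most $c/p$, so $(F_*L)(C)$ has none of degree $n$. If $p\nmid c$, we may take $G'=\overline G(C)$.

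If $p\mid c$, then $j=n-c/p-1$. Choose $y\in X_1$. The line subsheaves of degree $n$ in $(F_*L)(C+y)$ are the $N_0(C+y)$ with $F^*N_0\cong L$. They are subbundles and are finite in number. Choose a line in the fibre of $\overline G(C+y)$ at $y$ which is the fibre of none of them. Let $G'\subset\overline G(C+y)$ consist of the sections whose value at $y$ lies in that line. Then $\length(G'/\overline G)=2j+1$, and all sections of $W'$ take values in that line at $y$. This proves the claim.

Let $\Nc$ be the universal line bundle on $X_1\times Z$. Since $\Hom(N,G')=0$ for all $N\in Z$, the sheaf $\Hc=R^1\mathrm{pr}_{Z*}(\Nc^{-1}\otimes G')$ is locally free of rank $2h+2n-\deg G'$. The extension $0\to G'\to W'\to R\to0$ gives a section of $\Hc$. This section has no zero, because no $N\subset R$ of degree $n$ lifts to $W'$.

We show that $\Hc$ is ample. For a reduced divisor $B$ of large degree on $X_1$, it is a quotient of $\bigoplus_{y\in B}\Nc_y^{-1}\otimes G'(B)|_y$, where $\Nc_y=\Nc|_{\{y\}\times Z}$. So it is enough to see that $\Nc_y^{-1}$ is ample. Embed $R$ in $H^{\oplus(p-2)}$ with $H$ a line bundle of large degree. Let $\mathcal V$ be the bundle on $\Pic^n(X_1)$ with fibres $H^0(N^{-1}H)$, formed with a Poincar\'e bundle which is trivial along $y$. The bundle of lines in $\mathcal V$ is a symmetric product of $X_1$, and its $\Ox(1)$ is given by the ample divisor of all divisors containing $y$. Hence $\mathcal V^\vee$ is ample. Now $Z$ maps injectively to the bundle of lines in $\mathcal V^{\oplus(p-2)}$, and $\Nc_y^{-1}$ is the pull-back of the ample bundle $\Ox(1)$.

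It follows that $\dim Z\leq\rk\Hc-1$. With \eqref{Eq:Gprime} and \eqref{Eq:G} this gives
$$\dim Z+l<2h+1+\frac{2c}{p}-\deg G\leq2h+1+\frac{2(m-h)}{p}\leq\theta+1.$$
Thus $\dim Z+l\leq\theta$.
\end{proof}

\begin{Lemma}\label{Lem:33}
If $p\geq5$, then $\dim U^{3,3}\leq g+m+\theta$.
\end{Lemma}
\begin{proof}
Since $2h+m\leq\frac32\theta$, we have
\begin{equation}\label{Eq:theta}
\tfrac35(2h+m)<\theta.
\end{equation}
Consider tuples $(L,E,D,[\iota])$, where $(L,E)\in\Quot(c)$, $D\in\Sym^mX$, and $\iota$ is a non-zero map from $M=LK(-D)$ to $F^*E$, taken up to scalars. We require that $\lambda\iota=0$ and that $\sigma$ be a scalar multiple $\varepsilon$ of the inclusion $M\subset LK$. These tuples form a projective variety $\overline U$, on which $\varepsilon$ is a section of a line bundle. It contains $U^{3,3}$ as an open subset.

We first show that the zero locus of $\varepsilon$ has dimension less than $g+m+\theta$. On this locus $\iota$ factors through $V_2=LK^2(-\Delta_3(E))$. So $[\iota]$ is determined by the divisor $\Delta\geq\Delta_3(E)$ of the map $M\to LK^2$, and $\Delta\in|K(D)|$. Let $x$ be a point of multiplicity $n$ in $\Delta$. If $n\leq3$, then $e_3(x)\leq5\leq p$, so $\ell_x=0$. In general $\ell_x\leq\lfloor2n/5\rfloor$ by \eqref{Eq:ell}. Hence
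$$1+\ell_x\leq3n/5\qquad\text{for all }n\geq2.$$
Fix the multiplicities of $\Delta$, and let $q$ be the number of its simple points. Once $D$ and the multiple points are chosen, the sum of the simple points lies in a fixed complete linear system of degree $q$. By the theorems of Riemann-Roch and Clifford, this system has dimension at most $\max\{q-g,q/2\}$. By Proposition \ref{Prop:Cells}, the total number of parameters is at most
\begin{multline*}
g+m+\max\{q-g,q/2\}+\tfrac35(2h+m-q)\\
\leq g+m+\max\{h+m-1,\tfrac35(2h+m)\}<g+m+\theta.
\end{multline*}

Let $Y$ be a component of $U^{3,3}$ and let $\overline Y\subset\overline U$ be its closure. If $\varepsilon$ has a zero on $\overline Y$, its zero locus has codimension one there, and we are done. Otherwise $\Phi/\varepsilon$ defines a morphism from each fibre of $\overline Y\to\Pic^c(X)\times\Sym^mX$ to the vector space $\Hom(F_!M,F_*L)$. The fibre is projective, so this morphism takes finitely many values.

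Fix $L$, $D$ and a value of rank $3$. Let $I\subset F_*L$ be its image, with saturation $\overline I$. A corresponding point of $Y$ is determined by the sheaf $E$, which satisfies $I\subset E\subset\overline I$. By \eqref{Eq:w} and \eqref{Eq:dual},
$$p\length(\overline I/I)\leq(3c+6h)-(3a-6h)=3(2h+m).$$
Apply (Q2) to $E\subset\overline I$ or to $E^\vee\subset I^\vee$, whichever has the smaller colength. We find that $E$ depends on at most $\length(\overline I/I)$ parameters, and this is less than $\theta$ by \eqref{Eq:theta}. So $\dim Y<g+m+\theta$ in this case.
\end{proof}

\section{Non-transversal Flags in Characteristic $3$}

In this section $p=3$, so $a>d>c$, and we assume $m\geq0$. Duality for $F$ gives $F_!M\cong F_*A$ with $A=MK^{-2}$. The trace map is the Cartier operator, so locally $\iota^\flat(u)=\partial^2(uv)$ for a suitable choice of sign. Therefore
\begin{equation}\label{Eq:Phi}
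\Phi(u)=\lambda(v)\,u''-\lambda(\partial v)\,u'+\lambda(\partial^2v)\,u.
\end{equation}
Thus the conditions $\lambda\iota=0$ and $\sigma\neq0$ say that $\Phi:A\to L$ is a differential operator of order exactly one. Its symbol $-\sigma$ identifies $L$ with $AK(D)$, where $D=\dv\sigma$. Then $\Phi$ becomes a connection on $A$ with poles bounded by $D$.

Let $\Cc$ be the variety of triples $(A,D,\Phi)$, where $\deg A=a-4h$, $D\in\Sym^mX$, and $\Phi:A\to L=AK(D)$ is a connection. If $m>0$, it is an affine bundle over $\Pic^{a-4h}(X)\times\Sym^mX$, of dimension $g+h+2m$. If $m=0$, it is non-empty exactly when $3\mid\deg A$, that is, when $a\equiv h\pmod3$. It is then an affine bundle over $\Pic^{a-4h}(X)$, of dimension $2g$.

Put $K_1=\Omega^1_{X_1}$ and $D_1=F_*D$. The $p$-curvature of $\Phi$ is a section $\omega$ of $K_1(D_1)$, and we write $\dv\omega$ for its divisor as a section of this bundle. Locally $\Phi=f\cdot(\partial+\gamma)$, where $f$ is an equation of $D$. The operator $(\partial+\gamma)^3$ is multiplication by the function $\gamma^3+\gamma''$ on $X_1$. Hence the $\Ox_{X_1}$-linear map $\Phi:F_*A\to F_*L$ has determinant $f^3(\gamma^3+\gamma'')$, and
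$$\dv(\det\Phi)=\dv\omega.$$

Let $\Ct$ be the variety of tuples $(A,D,\Phi,E)$ with
$$(A,D,\Phi)\in\Cc,\qquad\omega\neq0,\qquad\Phi(F_*A)\subset E\subset F_*L,\qquad\deg E=d.$$
The colength of $E$ in $F_*L$ is $n=m+a-d$. By Lemma \ref{Lem:Stable} every such $E$ is stable, so $\Ct$ maps to $\M$. By \eqref{Eq:Phi}, $U^{3,3}$ is the open subset of $\Ct$ on which $\iota$ and $\lambda$ vanish nowhere.

\begin{Lemma}\label{Lem:Cover}
Over the locus where $D$ is reduced, $E\mapsto\dv(\det E\to\det F_*L)$ identifies $\Ct$ homeomorphically with the variety of effective divisors $Z\leq\dv\omega$ of degree $n$. Every component of $\Ct$ dominates $\Cc$ and has the same dimension as $\Cc$.
\end{Lemma}
\begin{proof}
Consider the action of $\Phi$ on $k[t]/(t^3)$ at a point of $X$. Away from $D$ its rank is at least $2$. At a simple point of $D$ we have $\Phi=t\partial+\rho(t)$, which is triangular with three distinct diagonal entries. So again the rank is at least $2$. At such points $\coker\Phi$ is a cyclic module. For reduced $D$ the map $E\mapsto Z$ is therefore a proper bijection.

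The subsheaves of colength $n$ in $F_*L$ form a smooth family of relative dimension $3n$ over $\Cc$, and the condition $\Phi(F_*A)\subset E$ is given by $3n$ equations. So every component of $\Ct$ has dimension at least $\dim\Cc$. It remains to show that the part of $\Ct$ with non-reduced $D$ has smaller dimension.

Let $J=\sum j_xx\leq D$ be the largest divisor supported on the multiple points of $D$ such that the poles of $\Phi$ are bounded by $D-J$. At such a point $\Phi=t^{j_x}\Phi_0$, where $\Phi_0$ is of one of the two forms above or is invertible. Thus the stalk of $\coker\Phi$ has a cyclic submodule of colength $j_x$. Write this stalk as a sum $C_1\oplus C_2\oplus C_3$ of cyclic modules with $C_1$ the longest. Then $C_2\oplus C_3$ has length at most $j_x$. A submodule $S$ is determined by $S\cap C_1$, by its image $\overline S\subset C_2\oplus C_3$, and by an element of $\Hom(\overline S,C_1/S\cap C_1)$. There are finitely many choices for $S\cap C_1$. By (Q2) the number of parameters for $\overline S$ is at most its colength, and the space of homomorphisms has dimension at most $\length\overline S$. So the fibre of $\Ct\to\Cc$ has dimension at most $\deg J$.

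Suppose that $D$ has $q<m$ distinct points, and fix the multiplicities of $D$ and $J$. The corresponding part of $\Ct$ has dimension at most
$$g+q+h^0(K(D-J))+\deg J=\begin{cases}\dim\Cc-(m-q)&\text{if }J\neq D,\\ \dim\Cc-(m-q)+1&\text{if }J=D.\end{cases}$$
This suffices unless $J=D=2z$. In that case $\dim\Cc=2g+3$, and $\Phi$ comes from a regular connection, which depends on $2g$ parameters. If the $p$-curvature of that connection is non-zero at $F(z)$, then $\coker\Phi$ has length $2$ there, and the fibre has dimension at most $1$. For the finitely many other $z$ the fibre has dimension at most $2$. The total is at most $2g+2$.
\end{proof}

Counting components is now a question of monodromy. The first two assertions below are classical, see \cite{BH,Rathmann}.

\begin{Lemma}\label{Lem:Monodromy}
Let $H$ be a line bundle on $X_1$ such that $|H|$ defines an unramified morphism which is birational onto its image. Let $\Gamma$ be the monodromy group acting on the points of a general member of $|H|$.
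\begin{itemize}
\item[$(1)$] The group $\Gamma$ is doubly transitive.
\item[$(2)$] If $h^0(H(-3z))=h^0(H)-3$ for some $z$, then $\Gamma$ is the full symmetric group.
\end{itemize}
Moreover, for every $X$ and every $0<q<2h$, the monodromy group of $|K_1|$ has $\kappa(q)$ orbits on the subsets with $q$ elements of a general canonical divisor.
\end{Lemma}
\begin{proof}
The members of $|H|$ together with two of their points having distinct images form a projective bundle over an open subset of $X_1^2$. This gives (1).

The pairs $(s,z)\in|H|\times X_1$ with $2z\leq\dv s$ form a smooth irreducible variety. Under the hypothesis of (2), the order of $s$ at $z$ is exactly $2$ for a general pair. As $p\neq2$, the projection to $|H|$ is unramified there, and its tangent map has as image the hyperplane of sections vanishing at $z$. So the tangent hyperplane at a general point of the discriminant determines $z$. A general non-reduced member therefore has one double point and no other multiple point. Since the universal divisor is smooth, the local monodromy there is a transposition. With (1) this proves (2).

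If $X$ is not hyperelliptic, (1) applies to $K_1$, and this settles the case $g=3$. For $g\geq4$ there are only finitely many pencils of degree $3$, so $h^0(\Ox(3z))=1$ for general $z$, and (2) applies. If $X$ is hyperelliptic, a general canonical divisor consists of $h$ fibres of the double cover. The subsets which contain exactly $i$ whole fibres form an irreducible family, which is non-empty for $\max\{0,q-h\}\leq i\leq q/2$. There are $\kappa(q)$ such values of $i$.
\end{proof}

\begin{Proposition}\label{Prop:UThree}
Let $p=3$ and $m\geq0$.
\begin{itemize}
\item[$(1)$] The variety $U(a,c)$ has exactly $\nu(a,c)$ components. They have dimension $g+h+2m$ if $m>0$, and dimension $2g$ if $m=0$.
\item[$(2)$] The closure of its image in $\M$ contains the image of $U(a',c')$ for all $a'\geq a$ and $c'\leq c$.
\end{itemize}
\end{Proposition}
\begin{proof}
(1). By Lemmas \ref{Lem:Flag}, \ref{Lem:22} and \ref{Lem:23}, the subset $U^{3,3}$ is dense in $U(a,c)$. Lemma \ref{Lem:Cover} gives the dimensions. We have to count the components of $\Ct$ at whose general point $\iota$ and $\lambda$ vanish nowhere. Neither map vanishes outside $D=\dv\sigma$. At a simple point of $D$, write $\Phi=t\partial+\rho(t)$, so that $\rho(0)$ is the residue. From \eqref{Eq:Phi} and the Leibniz rule we get
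\begin{equation}\label{Eq:Residue}
\lambda(\partial^2v)=\rho,\qquad(\partial^2\lambda)(v)=\rho-1.
\end{equation}
Hence $\lambda$ can vanish there only if the residue is $0$, and $\iota$ only if it is $1$.

Fix a reduced $D$ and let $\Cc_D$ be the corresponding fibre of $\Cc$, assumed non-empty. Under tensor product it is a torsor under the connected commutative group of such connections on line bundles of degree $0$. The map $\omega:\Cc_D\to H^0(K_1(D_1))$ is a homomorphism up to translation. An element of the kernel has residues in $\mathbb F_3$ with sum zero. By Cartier's theorem, the elements of the kernel with zero residues are the canonical connections on $F^*N$, $N\in\Pic^0(X_1)$. So the kernel has dimension $g$, and $\omega$ is surjective for dimension reasons. The group of components of the kernel is a $3$-group, and it is trivial if $m\leq1$.

\emph{The case $m\geq2$.} Take $D$ general and $H=K_1(D_1)$. For an effective divisor $B$ we have
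$$h^0(H(-B))=h^0(H)-\deg B+h^0(\Ox(B-D_1)).$$
The last term vanishes for every $B=z$, for every $B=2z$, and for general $B$ of degree $2$. Since $h^0(\Ox(3z))\leq2$, it also vanishes for $B=3z$ with $z$ chosen before $D$. By Lemma \ref{Lem:Monodromy} the monodromy group of $|H|$ is the full symmetric group. Pulling back along $\omega$ replaces it by a normal subgroup whose index is a power of $3$. A symmetric group has no such proper subgroup. So $\Ct$ is irreducible, by Lemma \ref{Lem:Cover}. At its general point no residue lies in $\mathbb F_3$, because only the sum of the residues is prescribed. Thus $U(a,c)$ is non-empty and irreducible.

\emph{The case $m=0$.} Here $U^{3,3}=\Ct$, which is empty unless $a\equiv h$. If $a\equiv h$, the map $\omega$ is open with irreducible fibres. By Lemmas \ref{Lem:Cover} and \ref{Lem:Monodromy} there are $\kappa(a-d)$ components.

\emph{The case $m=1$.} Write $D=z$. The residue is $-\deg A\equiv h-a$. Since $H^0(K_1(D_1))=H^0(K_1)$, we have $\dv\omega=B+F(z)$ with $B$ a canonical divisor. The map $(z,\omega):\Cc\to X\times H^0(K_1)$ between smooth varieties has irreducible fibres of constant dimension, so it is open. At a general point $F(z)\notin B$, and there are two possibilities.
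\begin{itemize}
\item[(i)] $F(z)\notin Z$, so $E=F_*L$ near $F(z)$. As $\deg(B-Z)=d-c$, this gives $\kappa(d-c)$ components of $\Ct$.
\item[(ii)] $F(z)\in Z$, so $E=\Phi(F_*A)$ near $F(z)$. This gives $\kappa(a-d)$ components of $\Ct$.
\end{itemize}
In (i) the map $\lambda$ does not vanish at $z$, and in (ii) the map $\iota$ does not. If the residue is $2$, both cases give flags, by \eqref{Eq:Residue}. If it is $0$, then $\Phi(A)\subset L(-z)$. So $\lambda$ vanishes at $z$ in case (ii), and only (i) gives flags. If it is $1$, then $\Phi$ extends to $A(z)\to L$. So $\iota$ vanishes at $z$ in case (i), and only (ii) gives flags. This agrees with \eqref{Eq:nu}.

(2). Let $(a',c')\neq(a,c)$. By density it is enough to consider a flag $(E,M',L')$ in the part $U^{3,3}$ of $U(a',c')$. Its existence implies $m\geq1$. Choosing $M\subset M'$ of degree $a$ and $L\supset L'$ of degree $c$, we get a point of $\Ct$ above $[E]$. If $m\geq2$, then $U^{3,3}$ is dense in $\Ct$ and we are done.

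If $m=1$, we may assume by duality that $(a',c')=(a+1,c)$. The flag is given by a regular connection on a line bundle $A'$, whose $p$-curvature has divisor $B$, and by a non-zero divisor $Z\leq B$. Choose $z_0$ with $F(z_0)\in Z$. For $z\in X$ take $A=A'(-z)$ with the induced connection, $D=z$, and the divisor
$$Z-F(z_0)+F(z)\leq B+F(z).$$
By Lemma \ref{Lem:Cover} this defines an irreducible curve in $\Ct$, and $z=z_0$ gives the bundle $E$. For general $z$ we are in case (ii) with residue $1$, so the point lies in $U(a,c)$.
\end{proof}

\section{Dimensions, Components and Closures of Frobenius Strata}

Proposition \ref{Prop:T}, Lemmas \ref{Lem:22}--\ref{Lem:33} and Proposition \ref{Prop:UThree}, together with $2g\leq g+2h$, show that for every $p\geq3$ and every type $(a,c)$
\begin{equation}\label{Eq:Main}
\dim\Fl(a,c)\leq\max\{6h+1-2\delta,\ 5h+1-\delta\}.
\end{equation}
This bound also controls the polygons with two distinct slopes. By duality it suffices to treat $a=b>c$.

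\begin{Proposition}\label{Prop:Two}
Let $\Ps=\Ps(a,a,c)$ with $0<\delta\leq2h$. Then $S(\Ps)$ is non-empty of pure dimension $7h+1-2\delta$, and it is irreducible if $p=3$. Its closure consists of the $[E]$ such that $F^*E$ has a non-zero map to a line bundle of degree $c$. If $\delta<2h$, the maximal destabilizing subbundle of $F^*E$ is stable for general $[E]\in S(\Ps)$.
\end{Proposition}
\begin{proof}
Put $w=3c+6h-pd=6h-2\delta$, so that $g+w=7h+1-2\delta$. Let $Y$ be the variety of triples $(E,L,[\lambda])$ with $E$ stable, $\deg L=c$ and $\lambda\neq0$. It is proper over $\M$. By (Q1) its components have dimension at least
$$(9h+1)+g+(3c-pd-3h)-1=g+w.$$
Choose $c'\leq c$ with $3c'+6h-pd\in\{0,1,2\}$. There is a type $(a',c')$ whose pair $(m_1,m_2)$ is $(0,0)$, $(1,0)$ or $(0,1)$ accordingly. Proposition \ref{Prop:T} then shows that $Y\neq\emptyset$.

The rank of $\lambda^\flat$ is not $1$, since a line quotient of $E$ has degree $>d/3>c/p$. Suppose that it is $2$, with image $G$ and kernel $N$. Put $w'=\deg W(G)$ and $e=\deg G-2\deg N$. By stability $e>0$, the extension of $G$ by $N$ is non-split, and $\Hom(G,N)=0$. So $\mathrm{Ext}^1(G,N)$ has dimension $2h+e$. By Corollary \ref{Cor:Count} these points depend on at most
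$$(g+w')+g+(2h+e-1)=g+3h+w'+e$$
parameters. This is less than $g+w$, because \eqref{Eq:w} gives $w=3h+(3w'+pe)/2$.

So the locus where $\lambda^\flat$ is injective is dense in $Y$. It is open in $\Quot(c)$, which is irreducible for $p=3$ because it then parameterizes torsion quotients. By Corollary \ref{Cor:Count}, $\dim\Quot(c)\leq g+w$, and the part where $\Delta_1\neq0$ has smaller dimension. Thus $Y$ has pure dimension $g+w$, and $\lambda$ is surjective on a dense open subset.

If $\lambda$ is surjective and $\ker\lambda$ has a line subbundle of degree $a''\geq a$, the point comes from $\Fl(a'',c)$. By \eqref{Eq:Main} the dimension of this variety is less than $7h+1-2\delta$, unless $a''=a$ and $\delta=2h$. So $\ker\lambda$ is semistable on a dense open subset of $Y$, and it is stable on such a subset if $\delta<2h$. The locus where $\lambda$ is surjective with semistable kernel is the preimage of $S(\Ps)$, and it maps bijectively onto $S(\Ps)$. All assertions follow.
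\end{proof}

\begin{Theorem}\label{Thm:Dim}
Let $p\geq3$. The stratum $S(\Ps)$ is non-empty if and only if $\Ps$ is admissible. Its dimension is then $9g-8$, or $7g-6-2\delta$, or $\max\{6g-5-2\delta,5g-4-\delta\}$, according as $\Ps$ has one, two or three distinct slopes. It is equidimensional, except possibly when $\Ps$ has three distinct slopes and $g\leq\delta\leq2g-2$.
\end{Theorem}
\begin{proof}
Admissibility is necessary by Lemma \ref{Lem:SB}. Polygons with two distinct slopes are covered by Proposition \ref{Prop:Two} and duality.

Let $\Ps$ be admissible with $a>b>c$. By Lemma \ref{Lem:Flag} we identify $S(\Ps)$ with $\Fl(a,c)$, and all its components have dimension at least $6g-5-2\delta$. By Proposition \ref{Prop:T} it contains the non-empty set $T(a,c)$, of pure dimension $5g-4-\delta$. With \eqref{Eq:Main} this gives the formula. If $\delta\leq g-1$, the lower bound for each component equals the upper bound. If $\delta>2g-2$, then $S(\Ps)=T(a,c)$.

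The finitely many strata considered so far have dimension less than $9g-8$. So the remaining stratum is dense in $\M$.
\end{proof}

\begin{Theorem}\label{Thm:Three}
Let $p=3$ and let $\Ps=\Ps(a,b,c)$ be admissible. Then the components and the closure of $S(\Ps)$ are as described in assertions $(1)$--$(4)$ of Theorem \ref{Intro:Three}.
\end{Theorem}
\begin{proof}
If $a=b=c$, everything follows from Theorem \ref{Thm:Dim}. For two distinct slopes, (1) and (3) follow from Proposition \ref{Prop:Two} and duality. So in (1)--(3) we assume $a>b>c$ and write $S(\Ps)=T(a,c)\sqcup U(a,c)$.

(1) and (2). The components of the open subset $U(a,c)$ are given by Proposition \ref{Prop:UThree}; there are none if $m<0$. If $\delta<h$, then $\dim T(a,c)<g+h+2m$, so $U(a,c)$ is dense by Lemma \ref{Lem:Flag}. It is irreducible because $m\geq2$. If $\delta\geq h$, then $T(a,c)$ has pure dimension $\dim S(\Ps)$. So its components are components of $S(\Ps)$, and there are $\tau$ of them by Proposition \ref{Prop:TThree}.

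(3). The set described there contains $S(\Ps)$, and it is closed by the properness of Quot schemes. Saturating the filtration shows that each of its points comes from some $\Fl(a',c')$ with $a'\geq a$ and $c'\leq c$. Now apply Propositions \ref{Prop:T}(2) and \ref{Prop:UThree}(2).

(4). Suppose that the inequality fails at some vertex. By duality we may assume that $b>c$ and that $y=d-c$ satisfies $3y<2h$. The polygon $\Ps'=\Ps(d+2y,c,c)$ is admissible and lies above $\Ps$. By the dual of Proposition \ref{Prop:Two}, for general $[E]\in S(\Ps')$ the bundle $F^*E$ is an extension of a stable bundle of rank $2$ and slope $c$ by a line bundle of degree $>c$. It has no non-zero map to a line bundle of degree $c$. So $[E]\notin\overline{S(\Ps)}$, by (3).

Conversely, assume the inequalities, and let $[E]\in S(\Ps')$ with $\Ps'\succcurlyeq\Ps$. If $\Ps'$ has a vertex at every abscissa where $\Ps$ has one, suitable subsheaves of the Harder-Narasimhan filtration of $F^*E$ give the filtration required in (3). Otherwise we may assume by duality that $b>c$ and $\Ps'=\Ps(d+2y,d-y,d-y)$. Then $2h\leq3(d-c)\leq3y\leq2h$, so $y=d-c$ and $3y=2h$. Let $M\subset F^*E$ be the maximal destabilizing line subbundle. The connection induces a non-zero map $MK^{-1}\to F^*E/M$, from a line bundle of degree $c$ to a semistable bundle of slope $c$. Its cokernel is therefore a line bundle of degree $c$. So $E$ has a flag of type $(d+2y,c)$, with $d+2y\geq a$, and (3) applies.
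\end{proof}

\begin{Corollary}
Let $p=3$. The non-empty Frobenius strata of $\M^s_X(3,d)$ are all irreducible if and only if $g=2$ and $3\nmid d$.
\end{Corollary}
\begin{proof}
For $g\geq3$ the stratum of $\Ps(d+g-2,d,d-g+2)$ has $\tau=\nu=1$, so it is reducible. For $g=2$ the admissible polygons with three distinct slopes are $\Ps(d+i,d,d-i)$ with $i=1,2$. Both have $\tau=1$. We have $\nu=1$ if $i=1$ and $3\mid d$, and $\nu=0$ otherwise.
\end{proof}

\begin{Remark}\label{Rem:Li}
Let $(p,g,d)=(3,2,0)$. The second component of $S(\Ps(1,0,-1))$ can be seen directly. Take a line bundle $A$ of degree $-3$ with a regular connection $\Phi$ of non-zero $p$-curvature, and put $L=AK$. Then $\Phi(F_*A)\subset F_*L$ has colength $2$. Any intermediate sheaf $E$ of degree $0$ is stable, and $F^*E$ has a non-transversal flag with degrees $1,0,-1$. These bundles depend on $4$ parameters.

Here $\sigma$ is an isomorphism, so the map $M=LK\to F^*F_*L$ splits the step of rank $2$ in the canonical filtration. The proof of \cite[Proposition 4.1]{LiI} excludes such a splitting. That exclusion rests on the isomorphism $F^*F_*L\cong F^*F_*\Ox_X\otimes L$ used in the proof of \cite[Corollary 4.3]{LiI}, which does not hold in general. (The numbering is that of the arXiv version.) The component found in \cite{LiI} is $T(1,-1)$.
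\end{Remark}

We end by showing that in higher rank the dimension of a stratum is not determined by the polygon and the genus.

\begin{Proposition}\label{Prop:Five}
Let $g\geq4$, and let $\Ps$ be the polygon of rank $5$ with slopes $4h-2$, $2h-2$, $-2$, $3-2h$, $3-4h$. Then $\dim S_X(5,0,\Ps)$ is at least $g+7$ if $p=5$, and at most $g+5$ if $p\geq11$.
\end{Proposition}
\begin{proof}
Let $p=5$ and $\deg L=3-4h$. Consider the subsheaves $E\subset F_*L$ with exponents $(0,1,7,8,9)$ at one point $x$ and $(0,1,2,3,4)$ elsewhere. Here $\ell_x=6$, so by Proposition \ref{Prop:Cells} the pairs $(L,E)$ form a family of dimension $g+7$. By Lemma \ref{Lem:Wronski}, $V_\bullet$ is the Harder-Narasimhan filtration of $F^*E$, and its polygon is $\Ps$. In particular the bundle $E$ determines the pair. If $G\subset E$ has rank $0<s<5$, then $F^*G$ injects into $F^*E/V_s$, which has negative degree. So $E$ is stable.

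Let $p\geq11$ and $[E]\in S_X(5,0,\Ps)$. Non-consecutive slopes differ by at least $4h-5>2h$. Hence $\nabla$ maps each step of the Harder-Narasimhan filtration into the next one, tensored with $K$. By stability it preserves no non-zero proper step. So $E\subset F_*L$, where $L$ is the last quotient, and the filtration is $V_\bullet$. Lemma \ref{Lem:Wronski} gives $\deg\Delta_5=5$. All exponents are therefore at most $9$, and all $\ell_x$ vanish. Proposition \ref{Prop:Cells} gives the bound $g+5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} E. Ballico and A. Hefez, \emph{On the Galois group associated to a generically \'etale morphism}, Comm. Algebra \textbf{14} (1986), 899--909.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

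\bibitem{GZ} P. B. Gothen and R. A. Z\'u\~niga-Rojas, \emph{Stratifications on the moduli space of Higgs bundles}, arXiv:1511.03985.

\bibitem{Hartshorne} R. Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES \textbf{29} (1966), 63--94.

\bibitem{HH} Z. Hu and P. Huang, \emph{Simpson filtration and oper stratum conjecture}, arXiv:2010.06837.

\bibitem{JP15} K. Joshi and C. Pauly, \emph{Hitchin-Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. \textbf{274} (2015), 39--75.

\bibitem{JP20} K. Joshi and C. Pauly, \emph{Opers of higher types, Quot-schemes and Frobenius instability loci}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Art. 17.

\bibitem{JRXY} K. Joshi, S. Ramanan, E. Z. Xia and J.-K. Yu, \emph{On vector bundles destabilized by Frobenius pull-back}, Compos. Math. \textbf{142} (2006), 616--630.

\bibitem{Kollar} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

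\bibitem{LiI} L. Li, \emph{Frobenius stratification of moduli spaces of rank $3$ vector bundles in characteristic $3$, I}, arXiv:1612.08213.

\bibitem{LiII} L. Li, \emph{Frobenius stratification of moduli spaces of vector bundles in positive characteristic. II}, arXiv:1803.03990.

\bibitem{Rathmann} J. Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. \textbf{276} (1987), 565--579.

\bibitem{SB} N. I. Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology \textbf{37} (1998), 659--664.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\end{thebibliography}

\end{document}
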